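\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\K}{\mathsf K}
\newcommand{\Nb}{\mathsf N}
\newcommand{\D}{\mathsf D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\mathrm{Sym}_N}
\newcommand{\FS}{\Lambda_{\rm FS}}

\title{Optimal Caffarelli-Kohn-Nirenberg constants for all eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A Caffarelli-Kohn-Nirenberg inequality is an estimate of the first eigenvalue of a Schr\"odinger operator on a cylinder. We prove that its radial optimal constant can also govern all the other eigenvalues, for potentials without any symmetry. For the quartic inequality in dimensions two and three, this happens exactly up to the Felli-Schneider threshold. We deduce it from a sharp Lieb-Thirring inequality on the cylinder, for which all sufficiently shallow multi-solitons are extremal. For every other exponent and dimension it happens up to a positive threshold, which we estimate. In particular, the optimal condition of Glaser, Martin, Grosse and Thirring for the absence of bound states in $\R^3$ bounds the total number of bound states, with the same constant, for every exponent $\gamma\ge2$.

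\medskip\noindent{\sl Keywords.} Caffarelli-Kohn-Nirenberg inequality; Cwikel-Lieb-Rozenblum inequality; Lieb-Thirring inequality; extremal functions; symmetry breaking; matrix Riccati equation -- {\sl AMS classification (2020):} 35P15; 26D10; 46E35; 81Q10.
\end{abstract}

\section{Introduction}

This paper is about optimal constants and \emph{extremal potentials} in the many-eigenvalue version of the Caffarelli-Kohn-Nirenberg inequalities \cite{CKN}. For a single function, existence of extremals was studied in \cite{CW} and, for the interpolation family, by Dolbeault and Esteban in \cite{DE}. Without the interpolation term, the exact range in which the optimal constant is the explicit radial one was found in \cite{DEL16}. We ask whether that constant is still optimal when all bound states are counted. We first describe the two problems.

\subsection{Caffarelli-Kohn-Nirenberg inequalities and the first eigenvalue}

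Let $d\ge2$, $a<a_c:=(d-2)/2$ and $\Lambda:=(a_c-a)^2$. Let $2<p<\infty$, with $p\le2d/(d-2)$ if $d\ge3$. Set
\[
q:=\frac p2\,,\qquad\gamma:=\frac p{p-2}\,,
\]
so that $1/q+1/\gamma=1$, $\gamma>1$ and $\gamma\ge d/2$. In the Emden-Fowler variables $s=\log|x|$, $\omega=x/|x|$, $v=|x|^{a_c-a}u$, the Caffarelli-Kohn-Nirenberg inequality with $\theta=1$, in the notation of \cite{DE}, is an inequality on $\Cy:=\R\times\Sp$:
\begin{equation}\label{CKN}
\|v\|_{L^p(\Cy)}^2\le\mathsf C_{\rm CKN}\int_\Cy\big(|\nabla v|^2+\Lambda\,v^2\big)\,dy\qquad\forall\,v\in H^1(\Cy)\,.
\end{equation}
Let $\mathsf C_{\rm CKN}^*$ be the optimal constant among functions of $s$ alone. Its value is given by
\[
\K^*(\gamma,\Lambda):=(\mathsf C_{\rm CKN}^*)^\gamma=\frac{(\gamma-1)^{\gamma-1}}{\gamma^\gamma}\,\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi\;\Gamma(\gamma)}\,\frac{\Lambda^{\frac12-\gamma}}{|\Sp|}\,.
\]

\begin{theorem}[\cite{CW,FS,DEL16}]\label{T:known}
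One has $\mathsf C_{\rm CKN}=\mathsf C_{\rm CKN}^*$ if and only if $\Lambda\le\FS:=4\,(d-1)/(p^2-4)$.
\end{theorem}

We shall use only the ``only if'' part. For a real $V\in L^\gamma(\Cy)$, denote by $-\Lambda_1\le-\Lambda_2\le\dots$ the negative eigenvalues of $-\Delta-V$ on $\Cy$, with multiplicity. By H\"older's inequality, \eqref{CKN} says that $\Lambda_1>\Lambda$ requires $\mathsf C_{\rm CKN}^\gamma\int_\Cy V_+^\gamma\,dy>1$. This point of view is developed in \cite{DEL12,DEL15}. The radial extremal potential
\[
V_\Lambda(s):=q\,\Lambda\,\cosh^{-2}\big(\sqrt\Lambda\,s/(\gamma-1)\big)
\]
has $\Lambda_1=\Lambda$ and $\K^*(\gamma,\Lambda)\int_\Cy V_\Lambda^\gamma\,dy=1$.

\subsection{Weighted Cwikel-Lieb-Rozenblum inequalities}

Let $\Nb(V,\Lambda):=\#\{j:\Lambda_j>\Lambda\}$, and let $\K(\gamma,\Lambda)$ be the optimal constant in
\begin{equation}\label{CLR}
\Nb(V,\Lambda)\le\K(\gamma,\Lambda)\int_\Cy V_+^\gamma\,dy\,.
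\end{equation}
With $V=|x|^2\,U$, the left-hand side is the number of negative directions of the form $\int_{\R^d}|x|^{-2a}(|\nabla u|^2-U u^2)\,dx$, and the integral equals $\int_{\R^d}U_+^\gamma\,|x|^{2\gamma-d}\,dx$. The left-hand side is also the number of negative eigenvalues of $-\Delta-\mu\,|x|^{-2}-U$ on $\R^d$ when $\Lambda=a_c^2-\mu$. The case $\gamma=d/2$, $\mu=0$ is the classical Cwikel-Lieb-Rozenblum inequality, reviewed in \cite{Frank}.

The general theory of \cite{LS,FLS} gives
\[
\K^*\le\mathsf C_{\rm CKN}^\gamma\le\K\le e^{\gamma-1}\,\mathsf C_{\rm CKN}^\gamma\,.
\]
In $\R^3$, Glaser, Martin, Grosse and Thirring \cite{GMGT} proved the sharp bound for the first bound state, and, for radial potentials, the sharp bound in each angular momentum channel. Glaser, Grosse and Martin \cite{GGM} summed over channels for radial potentials, and showed that $\K>\K^*$ for the classical inequality when $d\ge7$. Related weighted bounds are in \cite{FLR,DFLNN}, and optimizers for finitely many eigenvalues are studied in \cite{FGL}. We know of no sharp constant in \eqref{CLR} in the literature for potentials without symmetry.

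On the line much more is known. The bound $\sum_j\Lambda_j^{3/2}\le\frac3{16}\int_\R V^2$ is sharp, with equality for reflectionless potentials \cite{ZF,LT}. It extends to matrix potentials \cite{LW,BL}, and the exponents between $1/2$ and $3/2$ were settled in 2026 \cite{RS,OAI}. On $\Cy$, the matrix inequalities give the integral of $\Tr(V+\Delta_\omega)_+^\gamma$, which grows like $V^{\gamma+(d-1)/2}$ for large $V$. They therefore do not give \eqref{CLR} directly.

\subsection{Main results}

Our first result is a complete answer for $p=4$, that is $\gamma=2$, in the dimensions where this exponent is subcritical. Here $\FS=(d-1)/3$.

\begin{theorem}\label{T:main1}
Let $d=2$ or $d=3$. For every real $V\in L^2(\Cy)$,
\begin{equation}\label{LT}
\sum_j\min\Big\{\Lambda_j\,,\,\frac{d-1}3\Big\}^{3/2}\le\frac3{16\,|\Sp|}\int_\Cy V_+^2\,dy\,.
\end{equation}
Equality holds for every reflectionless potential $V(s)$ with $\Lambda_1\le(d-1)/3$. The number $(d-1)/3$ cannot be replaced by a larger one. In particular,
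\[
\K(2,\Lambda)=\K^*(2,\Lambda)\quad\mbox{if and only if}\quad\Lambda\le\FS\,.
\]
\end{theorem}

Thus the linear instability of a single soliton is the only obstruction, whatever the number of eigenvalues. Keeping only $j=1$ in \eqref{LT} gives another proof of the symmetry range of \cite{DEL16} for $p=4$.

Our second result covers all exponents and dimensions. For $0\le V\in L^\gamma(\Cy)\setminus\{0\}$, let $\mu_N(V)$ be the $N$-th eigenvalue of $-\Delta v+\Lambda v=\mu\,Vv$.

\begin{theorem}\label{T:main2}
Let $d\ge2$, $\gamma>1$ and $\gamma\ge d/2$. There is a number $\Lambda_\sharp(\gamma,d)$ with
\begin{equation}\label{upper}
0<\Lambda_\sharp\le\min\Big\{\FS\,,\,\frac{(d-1)(\gamma-\frac12)}{\log(d+1)}\Big\}
\end{equation}
such that $\K(\gamma,\Lambda)=\K^*(\gamma,\Lambda)$ if and only if $\Lambda\le\Lambda_\sharp$. Moreover:
\begin{itemize}
\item[{\rm(i)}] If $d=3$, then $\Lambda_\sharp\ge3/10$ for all $\gamma\ge2$, and $\Lambda_\sharp\ge1/60$ for all $\gamma\ge3/2$.
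\item[{\rm(ii)}] If $d\ge3$, then $\Lambda_\sharp\ge c\,d\,\gamma/\log(2\gamma)$ with an absolute constant $c>0$.
\item[{\rm(iii)}] If $\Lambda\le\Lambda_\sharp$, then $\inf_V\mu_N(V)\,\|V\|_{L^\gamma(\Cy)}=(N/\K^*)^{1/\gamma}$ for every $N\ge1$. If $\Lambda<\Lambda_\sharp$, this infimum is attained only for $N=1$, and only by multiples of translates of $V_\Lambda$.
\end{itemize}
\end{theorem}

Part (i) has the following consequences in $\R^3$, where $N(H)$ is the number of negative eigenvalues of $H$.

\begin{corollary}\label{C:R3}
For every $\gamma\ge2$,
\[
N(-\Delta-U)\le\frac{(\gamma-1)^{\gamma-1}\,\Gamma(2\gamma)}{4\pi\,\gamma^\gamma\,\Gamma(\gamma)^2}\int_{\R^3}U_+^\gamma\,|x|^{2\gamma-3}\,dx\,.
\]
For $7/30\le\mu<1/4$,
\[
N\Big(\!-\Delta-\frac\mu{|x|^2}-U\Big)\le\frac4{3\sqrt3\,\pi^2\,(1-4\mu)}\int_{\R^3}U_+^{3/2}\,dx\,.
\]
Both constants are optimal.
\end{corollary}

The first constant is that of \cite{GMGT}. For $\gamma=2$ the bound reads $N(-\Delta-U)\le\frac3{8\pi}\int|x|\,U_+^2\,dx$. By (ii), the analogous sharp bound for $-\Delta$ on $\R^d$ holds when $\gamma\ge C\,d\log d$. By \eqref{upper}, this order of magnitude is optimal as $d\to\infty$.

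Both proofs use matrix Riccati equations, as Benguria and Loss did on the line \cite{BL}. For Theorem~\ref{T:main1} we solve a Riccati \emph{partial} differential equation whose source is built from the eigenfunctions. We then use an identity modelled on the Chern-Gauss-Bonnet bound for the Yamabe constant in dimension four, see \cite{Gursky}. To our knowledge, testing suitably chosen linear combinations of eigenfunctions against a matrix field is also an ingredient of the one-dimensional works \cite{RS,OAI}; we use none of their results. Lemma~\ref{L:sphere} is a matrix version of a Bochner computation as in \cite{BVV}, and Lemma~\ref{L:rumin} uses Rumin's splitting \cite{Rumin}.

Section~\ref{S:prelim} collects elementary facts and two lemmas. Theorems~\ref{T:main1} and~\ref{T:main2} are proved in Sections~\ref{S:one} and~\ref{S:two}. Section~\ref{S:end} states what remains open.

\section{Observations and preliminary results}\label{S:prelim}

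All functions and matrices are real, and we may assume $V\ge0$. From now on $\Sp$ carries the uniform \emph{probability} measure $d\sigma$, and $\int$ refers to $d\sigma$ or to $ds\,d\sigma$; only $dy$ is unnormalized. The eigenvalues of $-\Delta_\omega$ are $\lambda_l=l\,(l+d-2)$, with multiplicities $d_l$.

The number $\Nb(V,\Lambda)$ is the largest dimension of a subspace of $H^1(\Cy)$ on which $\int|\nabla v|^2+(\Lambda-V)\,v^2$ is negative definite. By Sobolev's inequality, negative definiteness on a finite-dimensional space survives small perturbations of $V$ in $L^\gamma$ and of a basis in $H^1$.

Rescaling $s$ by $\sqrt\Lambda$ shows that $\K=\K^*$ is equivalent to
\begin{equation}\label{scaled}
N\big(\!-\partial_s^2+1-\Lambda^{-1}\Delta_\omega-V\big)\le\frac{c_\gamma}{I_\gamma}\int V^\gamma\qquad\forall\,V\ge0\,,
\end{equation}
where $c_\gamma:=(\gamma-1)^{\gamma-1}/\gamma^\gamma$ and $I_\gamma:=\int_{-1}^1(1-r^2)^{\gamma-1}dr$. If \eqref{scaled} holds for some $\Lambda$, it holds for smaller ones. It also passes to increasing limits of $\Lambda$. This defines $\Lambda_\sharp\ge0$.

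Theorem~\ref{T:known} gives $\Lambda_\sharp\le\FS$. Next, the potential $(1+\varepsilon)\,V_{\Lambda+d-1}$ has at least $1+d$ eigenvalues below $-\Lambda$, in the channels $l=0$ and $l=1$. Hence $\K=\K^*$ implies
\[
d+1\le\Big(1+\frac{d-1}\Lambda\Big)^{\gamma-\frac12}\le\exp\frac{(d-1)(\gamma-\frac12)}\Lambda\,.
\]
This proves the upper bound in \eqref{upper}.

We write $\Sym$ for the symmetric $N\times N$ matrices and $\nabla_i$ for derivatives in an orthonormal frame of the sphere.

\begin{lemma}\label{L:sphere}
Let $m\in\{1,2\}$ and let $F:\mathbb S^m\to\Sym$ be smooth. With $B=\Delta_\omega F$ and $Z=\sum_i(\nabla_iF)^2$,
\[
\int\Tr\big(B^2+\tfrac52\,BZ+Z^2\big)\ge m\int\Tr Z+\tfrac12\int\Tr Z^2\,.
\]
\end{lemma}

\begin{proof}
If $m=1$, then $\int\Tr BZ=\frac13\int(\Tr F'^3)'=0$, and $\int\Tr F''^2\ge\int\Tr F'^2$ by Wirtinger's inequality.

Let $m=2$. Bochner's formula and an integration by parts give
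\[
\int\sum_{i,j}\Tr(\nabla_{ij}F)^2=\int\Tr(B^2-Z)\,,\qquad\int\Tr BZ=-\,2\int\sum_{i,j}\Tr(\nabla_{ij}F\,\nabla_iF\,\nabla_jF)\,.
\]
The matrices $H_{ij}=\nabla_{ij}F-c\,\nabla_iF\,\nabla_jF$ satisfy $\sum_{i,j}|H_{ij}|^2\ge\frac12\,|B-c\,Z|^2$ in Hilbert-Schmidt norm. Since $\sum_{i,j}|\nabla_iF\,\nabla_jF|^2=\Tr Z^2$, integration yields
\[
\int\Tr\big(B^2+4c\,BZ+c^2Z^2\big)\ge2\int\Tr Z\,.
\]
Take $c=5/8$, so that $1-c^2>1/2$.
\end{proof}

The next lemma is the usual parity argument behind theorems of Borsuk-Ulam type.

\begin{lemma}\label{L:parity}
Let a finite group $G$ act orthogonally on Hilbert spaces $\mathcal X$ and $\mathcal Y$. Let $\Psi:[0,1]\times\mathcal X\to\mathcal Y$ be smooth and equivariant, and equal to a linear Fredholm operator $\mathcal X\to\mathcal Y$ of index zero plus a compact map. Assume that:
\begin{itemize}
\item[{\rm(a)}] the zero set of $\Psi$ is bounded;
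\item[{\rm(b)}] $G$ acts freely on it;
\item[{\rm(c)}] the zeros of $\Psi(0,\cdot)$ form one orbit, on which $D_x\Psi$ is invertible.
\end{itemize}
Then $\Psi(1,\cdot)$ has a zero.
\end{lemma}

\begin{proof}
The map $\Psi$ is proper on closed bounded sets, so its zero set $\mathcal Z$ is compact. Suppose that $\mathcal Z$ does not meet $\{\tau=1\}$.

Near a point of $\mathcal Z$ with $0<\tau<1$, choose a bump function $\chi$ whose support is disjoint from its translates by $G$ and from $\{\tau=0,1\}$. This is possible by (b). For $y\in\mathcal Y$, the map $\sum_g\chi(\tau,g^{-1}x)\,g\,y$ is equivariant and takes the prescribed value $y$ near that point. The cokernels of $D\Psi$ are finite-dimensional, and they vanish near $\tau=0$ by (c). By compactness there are finitely many such maps $\varphi_k$ for which $(\tau,x,t)\mapsto\Psi+\sum_kt_k\varphi_k$ is a submersion on $\mathcal Z\times\{0\}$. By properness it is a submersion at all its zeros with $|t|$ small, and $G$ acts freely on them.

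By Sard's theorem, for some small $t$ the zero set is a compact one-dimensional manifold whose boundary is the orbit in (c). Its quotient by $G$ has exactly one boundary point, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{T:main1}}\label{S:one}

Let $m=d-1\in\{1,2\}$. We work on a finite cylinder, and we slowly increase the angular coefficient near its ends in order to control boundary terms. Fix $\delta\in(0,m)$, $T_0>0$ and $\varepsilon\in(0,1)$. Set
\[
h(s):=\exp\big(\varepsilon\,(|s|-T_0)_+\big)\,,\qquad\Omega:=(-T,T)\times\Sp\,,
\]
where $T>T_0+1$ is such that $h(T-1)\ge\varepsilon^{-2}$. For $F:\Omega\to\Sym$, write
\[
D_i:=\sqrt h\;\nabla_i\,,\qquad\Delta_hF:=\partial_s^2F+h\,\Delta_\omega F\,,\qquad\mathcal Q[F]:=(\partial_sF)^2+\sum_i(D_iF)^2\,.
\]
We use $\langle X,Y\rangle:=\int_\Omega\Tr X^TY$ and the associated norm $\|\cdot\|$. Throughout, $\kappa=\operatorname{diag}(\kappa_1,\dots,\kappa_N)$ satisfies
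\begin{equation}\label{kappa}
\kappa_j>0\,,\qquad3\,\kappa_j^2\le m-\delta\,.
\end{equation}

\subsection{A priori estimates for the matrix Riccati operator}

\begin{proposition}\label{P:estimate}
There is a constant $c_\delta$, depending only on $\delta$, with the following property. Assume $c_\delta\,\varepsilon\le1/2$. If $F\in H^2(\Omega;\Sym)$ satisfies $\partial_sF=\mp\kappa$ at $s=\pm T$, then $J:=\kappa^2-\Delta_hF-\mathcal Q[F]$ satisfies
\begin{equation}\label{est}
\tfrac{16}3\,\Tr\kappa^3\le(1+c_\delta\,\varepsilon)\,\|J\|^2\,,\qquad\|\Delta_hF\|\le c_\delta\,\|J\|\,.
\end{equation}
\end{proposition}

\begin{proof}
Since $H^2(\Omega)\subset W^{1,4}(\Omega)$, we may assume by density that $F$ is smooth. Put $\nu=h'/h$, so that $|\nu|\le\varepsilon$, and
\[
\begin{gathered}
M=\partial_sF\,,\qquad A=\partial_sM\,,\qquad W=\kappa^2-M^2\,,\\
B=h\,\Delta_\omega F\,,\qquad Z=\sum_i(D_iF)^2\,,\qquad E_i=D_iM-M\,D_iF\,.
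\end{gathered}
\]
Then $J=W-A-B-Z$. Sums over $i$ are understood below.

\medskip\noindent\emph{Step 1. An identity.} Since $\Tr AW=\partial_s\Tr(\kappa^2M-M^3/3)$, we have $\langle A,W\rangle=-\frac43\Tr\kappa^3$. Hence
\begin{equation}\label{expand}
\|J\|^2=\tfrac{16}3\Tr\kappa^3+\|W+A\|^2+\|B+Z\|^2-2\,\langle W-A,B+Z\rangle\,.
\end{equation}
Integrate by parts in $\omega$ and in $s$, using $\nabla_\omega M=0$ at $s=\pm T$. This gives
\[
\langle A,B\rangle=\|DM\|^2+\langle\nu\,DM,DF\rangle\,.
\]
Next, $\partial_sZ=\nu Z+D_iM\,D_iF+D_iF\,D_iM$. An integration by parts in $\omega$ and cyclicity of the trace give
\[
\langle W,B\rangle=\langle M\,,\,D_iM\,D_iF+D_iF\,D_iM\rangle=\langle M,\partial_sZ-\nu Z\rangle\,.
\]
Integrating by parts in $s$, we obtain
\begin{equation}\label{rel1}
\langle W,B\rangle+\langle A,Z\rangle=-\,\beta-\langle\nu M,Z\rangle\,,\qquad\beta:=\sum_\pm\int_{\Sp}\Tr\kappa\,Z(\pm T,\omega)\,d\sigma\,.
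\end{equation}
Expanding the square gives $\|E\|^2=\|DM\|^2-\langle W,B\rangle+\langle\kappa^2-W,Z\rangle$, and so
\begin{equation}\label{rel2}
\langle A,B\rangle-\langle W,B\rangle-\langle W,Z\rangle=\|E\|^2-\langle\kappa^2,Z\rangle+\langle\nu\,DM,DF\rangle\,.
\end{equation}
Comparing coefficients, we see that
\begin{multline*}
-2\,\langle W-A,B+Z\rangle=\tfrac83\,\big(\langle A,B\rangle-\langle W,B\rangle-\langle W,Z\rangle\big)\\
+\tfrac43\,\big(\langle W,B\rangle+\langle A,Z\rangle\big)-\tfrac23\,\langle W+A,B-Z\rangle\,.
\end{multline*}
Insert \eqref{rel1} and \eqref{rel2} into this, and complete the square in \eqref{expand}. The result is
\begin{equation}\label{identity}
\|J\|^2=\tfrac{16}3\Tr\kappa^3+\mathcal R+\mathcal E\,,
\end{equation}
where
\begin{align*}
\mathcal R&:=\big\|W+A-\tfrac13\,(B-Z)\big\|^2+\tfrac83\,\|E\|^2+\tfrac89\,\mathcal S\,,\\
\mathcal S&:=\|B\|^2+\tfrac52\,\langle B,Z\rangle+\|Z\|^2-3\,\langle\kappa^2,Z\rangle\,,\\
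\mathcal E&:=\tfrac83\,\langle\nu\,DM,DF\rangle-\tfrac43\,\langle\nu M,Z\rangle-\tfrac43\,\beta\,.
\end{align*}

\noindent\emph{Step 2. The term $\mathcal R$.} Apply Lemma~\ref{L:sphere} on each sphere. Since $h\ge1$ and $Z\ge0$, \eqref{kappa} gives
\[
\mathcal S\ge\delta\int_\Omega h\,\Tr Z+\tfrac12\,\|Z\|^2\,.
\]
This is where the Felli-Schneider threshold enters. Let $\Xi:=\mathcal R+\|J\|^2$, and write $\lesssim$ for inequalities up to constants depending only on $\delta$. We obtain successively:
\begin{itemize}
\item $\int h\Tr Z+\|Z\|^2+\|E\|^2\lesssim\Xi$;
\item $\|B\|^2\lesssim\Xi$, because $\|B\|^2\le\mathcal S+\frac52\,\|B\|\,\|Z\|+m\int\Tr Z$;
\item $\|W+A\|^2\lesssim\Xi$, and then $\|W\|^2\lesssim\Xi$, because $2W=(W+A)+J+B+Z$;
\item $\langle M^2,Z\rangle=\langle\kappa^2-W,Z\rangle\lesssim\Xi$, and $\|DM\|^2\le2\,\|E\|^2+2\,\langle M^2,Z\rangle\lesssim\Xi$.
\end{itemize}

\noindent\emph{Step 3. The term $\mathcal E$.} We have $\|DF\|^2=\int\Tr Z$ and $\|M\,DF\|^2=\langle M^2,Z\rangle$. By the Cauchy-Schwarz inequality and Step 2, the first two terms of $\mathcal E$ are $\lesssim\varepsilon\,\Xi$ in absolute value.

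On $\Sigma:=\Omega\cap\{|s|>T-1\}$ we have $h\ge\varepsilon^{-2}$, so $\int_\Sigma\Tr Z\lesssim\varepsilon^2\,\Xi$. Since $\kappa_j\le1$,
\[
0\le\beta\le\int_\Sigma\big(\Tr Z+|\partial_s\Tr Z|\big)\le2\int_\Sigma\Tr Z+2\,\|DM\|\Big(\int_\Sigma\Tr Z\Big)^{1/2}\lesssim\varepsilon\,\Xi\,.
\]
Thus $|\mathcal E|\lesssim\varepsilon\,\Xi$. If $c_\delta$ is large enough and $c_\delta\,\varepsilon\le1/2$, then \eqref{identity} yields
\[
\tfrac{16}3\Tr\kappa^3+\tfrac12\,\mathcal R\le(1+c_\delta\,\varepsilon)\,\|J\|^2\,.
\]
This proves the first inequality in \eqref{est}, and also $\Xi\lesssim\|J\|^2$. The second inequality follows from $\Delta_hF=W-Z-J$, after enlarging $c_\delta$.
\end{proof}

\subsection{Existence of solutions of the Riccati equation}

\begin{proposition}\label{P:existence}
Assume $c_\delta\,\varepsilon\le1/2$. Let $u=(u_1,\dots,u_N)^T$ be smooth on $\overline\Omega$, with $\int_\Omega u\,u^T=\mathrm{Id}$. There are a lower triangular matrix $P$ and a function $F\in H^2(\Omega;\Sym)$ such that, with $v=Pu$,
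\[
\kappa^2-\Delta_hF-\mathcal Q[F]=v\,v^T\quad\mbox{in }\Omega\,,\qquad\partial_sF=\mp\kappa\quad\mbox{at }s=\pm T\,.
\]
\end{proposition}

\begin{proof}
Write $F=\widetilde F-\kappa\,s^2/(2T)$, where $\widetilde F\in H^2(\Omega;\Sym)$ has zero mean and zero Neumann data. Let $\mathcal X$ be the space of pairs $(\widetilde F,P)$, and let $\mathcal Y=L^2(\Omega;\Sym)$. For $\tau\in[0,1]$, define
\[
\Psi(\tau,\widetilde F,P):=\Delta_hF-\tau\,\big(\kappa^2-\mathcal Q[F]\big)+v\,v^T\,.
\]
The linear map $(\widetilde F,P)\mapsto\Delta_h\widetilde F$ has kernel and cokernel of dimension $N(N+1)/2$. The rest of $\Psi$ is polynomial. It is compact because the embedding $H^2(\Omega)\subset W^{1,4}(\Omega)$ is compact for $d\le3$.

Let $G$ be the group of diagonal matrices with entries $\pm1$. It acts by $(\widetilde F,P)\mapsto(g\widetilde Fg,gP)$ on $\mathcal X$ and by conjugation on $\mathcal Y$, and $\Psi$ is equivariant. We check the hypotheses of Lemma~\ref{L:parity}.

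(a) Integrating $\Psi=0$ over $\Omega$ gives
\begin{equation}\label{gram}
PP^T=2\,\kappa+\tau\int_\Omega\big(\kappa^2-\mathcal Q[F]\big)\le2\,\kappa+2\,T\kappa^2\,.
\end{equation}
So $P$ is bounded. If $\tau>0$, the function $\tau F$ satisfies the assumptions of Proposition~\ref{P:estimate}, with $\tau\kappa$ in place of $\kappa$ and with $J=\tau\,v\,v^T$. Hence $\|\Delta_hF\|\le c_\delta\,\|v\,v^T\|$. If $\tau=0$, then $\Delta_hF=-v\,v^T$. In both cases $\widetilde F$ is bounded in $H^2$.

(b) Suppose that a zero is fixed by $g\ne\mathrm{Id}$, and let $I=\{j:g_j=-1\}$. The rows of $P$ with index in $I$ vanish, and $F$ is block diagonal with respect to $I$ and its complement. The block $F_I$ therefore solves the same equation with $v=0$. For $\tau>0$ this contradicts the first inequality in \eqref{est}, applied to $\tau F_I$. For $\tau=0$ it contradicts \eqref{gram}.

(c) For $\tau=0$, \eqref{gram} reads $PP^T=2\kappa$. Its triangular solutions are $P=g\sqrt{2\kappa}$ with $g\in G$, and $\widetilde F$ is determined by $P$. An element $(\dot F,\dot P)$ of the kernel of the linearization satisfies $\dot PP^T+P\dot P^T=0$. Since $\dot P$ is triangular and $P$ is diagonal and invertible, $\dot P=0$, and then $\dot F=0$.

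Lemma~\ref{L:parity} provides a zero at $\tau=1$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T:main1}.} Take $N$ negative eigenvalues, and numbers $\kappa_j>0$ with $\kappa_j^2<\min\{\Lambda_j,m/3\}$. Choose $\delta$ so that \eqref{kappa} holds. By approximating the eigenfunctions and applying the Gram-Schmidt process, we find orthonormal functions $u_1,\dots,u_N\in C_c^\infty(\Cy)$ such that
\begin{equation}\label{flag}
\int|\nabla w|^2+\kappa_j^2\,w^2\le\int V\,w^2\qquad\forall\,w\in\operatorname{span}(u_1,\dots,u_j)\,,\quad j=1,\dots,N\,.
\end{equation}
Choose $T_0$ so that their supports lie in $\{|s|<T_0\}$, where $h=1$. For small $\varepsilon$, let $F$ and $v$ be given by Proposition~\ref{P:existence}.

With $\alpha$ running over all directions of $\Cy$, the symmetry of $F$ and an integration by parts give
\[
0\le\int\sum_\alpha\big|\nabla_\alpha v-(\nabla_\alpha F)\,v\big|^2=\int|\nabla v|^2+v^T\big(\Delta_hF+\mathcal Q[F]\big)\,v=\int|\nabla v|^2+|\kappa v|^2-|v|^4\,.
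\]
Since $P$ is lower triangular, \eqref{flag} applies to each component $v_j$. Hence $\int|v|^4\le\int V\,|v|^2$, and the Cauchy-Schwarz inequality gives $\int|v|^4\le\int V^2$. By Proposition~\ref{P:estimate},
\[
\tfrac{16}3\sum_{j=1}^N\kappa_j^3\le(1+c_\delta\,\varepsilon)\,\|v\,v^T\|^2=(1+c_\delta\,\varepsilon)\int|v|^4\le(1+c_\delta\,\varepsilon)\int V^2\,.
\]
Let $\varepsilon\to0$, then $\kappa_j^2\to\min\{\Lambda_j,m/3\}$, and finally exhaust the eigenvalues. This proves \eqref{LT}.

If $V=V(s)$ is reflectionless with $\Lambda_1\le m/3<\lambda_1$, the channels $l\ge1$ have no negative eigenvalue. Equality in \eqref{LT} is then the trace formula of \cite{ZF}.

Finally, $\K^*(2,\Lambda)=3\,\Lambda^{-3/2}/(16\,|\Sp|)$. So \eqref{LT}, written with a cut-off $\Lambda$ in place of $m/3$, implies $\K(2,\Lambda)=\K^*(2,\Lambda)$. This holds for $\Lambda\le m/3$ by what precedes, and fails for $\Lambda>m/3=\FS$ by Theorem~\ref{T:known}.\qed

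\section{Proof of Theorem~\ref{T:main2}}\label{S:two}

\subsection{Reduction to an inequality on the sphere}

Let $K:=1-\Lambda^{-1}\Delta_\omega$, with eigenvalues $k_l=1+\lambda_l/\Lambda$. Choose numbers $\delta_l>0$ with $\delta_0=1$ and $e_l:=k_l-\delta_l^2\ge0$. Let $\D$ act as $\delta_l$ on spherical harmonics of degree $l$.

Let $\mathcal H$ be the space of spherical harmonics up to some degree, with an orthonormal basis $(Y_x)$ of eigenfunctions and $Y_0=1$. We write $\delta_x$ for the eigenvalue of $\D$ on $Y_x$. To an operator $X$ on $\mathcal H$ with $0\le X\le1$ we associate
\[
\Gamma:=\D^{-1/2}X\,\D^{-1/2}\,,\qquad\rho(\omega):=\sum_{x,y}\Gamma_{xy}\,Y_x(\omega)\,Y_y(\omega)\,,\qquad\alpha:=\Gamma_{00}=X_{00}\le1\,.
\]

\begin{proposition}\label{P:riccati}
Assume that, for all such $\mathcal H$ and $X$,
\begin{equation}\label{cross}
\int\rho^q\,d\sigma\le\Tr\big((K-\D^2)\,\Gamma\big)+\Tr\big(\D X^q\big)\,.
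\end{equation}
Then $\Lambda\le\Lambda_\sharp$.
\end{proposition}

\begin{proof}
By approximation, it is enough to prove \eqref{scaled} for $0\le V\in C_c(\Cy)$ and for the operator compressed to $\mathcal H$-valued functions. Let $V(s)$ also denote the compressed matrix. Let $Y(s)$ be the matrix solution of $Y''=(K-V)\,Y$ which equals $e^{s\sqrt K}$ for $s\ll0$. The matrix $Y^TY'$ is symmetric, because the Wronskian is constant.

Let $n(s,r)$ be the negative index of the form
\[
\int_{-\infty}^s\big(|w'|^2+w\cdot(K-V)\,w\big)-r\,w(s)\cdot\D\,w(s)\qquad\mbox{on }H^1((-\infty,s);\mathcal H)\,,
\]
and let $n_0(s)$ be its index on $H^1_0$. Set
\[
f(r):=(1-r^2)_+^{\gamma-1}\,,\qquad\Phi(s):=\int_{-1}^1f(r)\,n(s,r)\,dr\,.
\]

\emph{The function $\Phi$ is continuous.} After a translation, the form depends continuously on $s$, and it is a compact perturbation of a coercive form. So $n(\cdot,r)$ is constant near $s_0$ unless $\det\big(Y'(s_0)-r\,\D\,Y(s_0)\big)=0$. This polynomial in $r$ does not vanish at $r=i$, by the symmetry of $Y^TY'$. It therefore has finitely many roots. Since $n$ is bounded, dominated convergence applies.

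\emph{Its derivative.} The matrix $Y(s)$ is singular only at finitely many conjugate points, because $n_0$ is bounded and, by the Morse index theorem, increases at each of them. Elsewhere $n_0$ is locally constant, and
\[
R:=\D^{-1/2}\,Y'Y^{-1}\,\D^{-1/2}\quad\mbox{is symmetric,}\qquad R'=\D^{-1/2}(K-V)\,\D^{-1/2}-R\,\D R\,.
\]
The space $H^1$ is the sum of $H^1_0$ and of the solutions $Y\xi$, and this sum is orthogonal for the form. Hence $n(s,r)=n_0(s)+\#\{\mbox{eigenvalues of }R(s)\mbox{ below }r\}$, and
\[
\Phi=I_\gamma\,n_0+\Tr\widehat f(R)\,,\qquad\widehat f(t):=\int_t^\infty f\,.
\]
Take $X=f(R)$. Then $0\le X\le1$ and $R^2X=X-X^q$. By \eqref{cross} and Young's inequality,
\[
\Phi'=-\Tr XR'=\int V\rho\,d\sigma-\Tr\big((K-\D^2)\,\Gamma\big)-\Tr\big(\D X^q\big)\le\int\big(V\rho-\rho^q\big)\,d\sigma\le c_\gamma\int V^\gamma\,d\sigma\,.
\]

For $s\ll0$ we have $n_0=0$ and $R=\sqrt K\,\D^{-1}\ge1$, so $\Phi=0$. For $s\gg0$, $n_0(s)$ is the number $N$ of negative eigenvalues, so $\Phi\ge I_\gamma N$. Integrating $\Phi'$ gives \eqref{scaled}.
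\end{proof}

\subsection{Exponents $\gamma\ge2$}

\begin{lemma}\label{L:HS}
Let $\gamma\ge2$ and $\delta_l^2=\lambda_l/\Lambda-1\ge1$ for $l\ge1$. Then \eqref{cross} holds if
\[
\frac4{\delta_1\,(1+\delta_1)}+\zeta\le1\,,\qquad\mbox{where}\quad\zeta:=\sum_{l\ge1}d_l\,\delta_l^{-3}\,.
\]
\end{lemma}

\begin{proof}
First let $q=2$. Write $\rho=\alpha+2b+\rho_\perp$, where $b=\sum_{x\ne0}\Gamma_{0x}Y_x$. Put $t:=\int\rho_\perp$. Since $e_l=2$ for $l\ge1$, we have $\Tr((K-\D^2)\Gamma)=2t$.

Let $\varphi$ be a function on the sphere, with matrix elements $\varphi_{xy}$. Apply the Cauchy-Schwarz inequality with weights $(\delta_x\delta_y)^{3/2}$, and symmetrize in $x,y$. With sums over $x,y\ne0$, this gives
\[
\Big(\int\varphi\,\rho_\perp\Big)^2\le\sum\delta_x^2\,\delta_y\,\Gamma_{xy}^2\;\sum\delta_x^{-3}\,\varphi_{xy}^2\le\zeta\,\|\varphi\|_2^2\,\sum\delta_x^2\,\delta_y\,\Gamma_{xy}^2\,.
\]
The last step uses the addition formula for spherical harmonics. Summing now over all $x,y$, we get
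\[
\Tr\D X^2=\sum\delta_x^2\,\delta_y\,\Gamma_{xy}^2\ge\alpha^2+\delta_1(1+\delta_1)\,\|b\|_2^2+\zeta^{-1}\,\|\rho_\perp\|_2^2\ge\alpha^2+\|2b+\rho_\perp\|_2^2\,,
\]
by the assumption and the Cauchy-Schwarz inequality. Since $\int\rho^2=\alpha^2+2\,\alpha\,t+\|2b+\rho_\perp\|_2^2$ and $\alpha\le1$, \eqref{cross} follows.

Now let $1<q<2$. The first term on the right of \eqref{cross} is linear in $X$ and the other two terms have degree $q$, so it is enough to treat $\|X\|=1$. Then $\Tr\D X^2\ge1$. Hence $\int\rho=\alpha+t$ and $\int\rho^2$ are both at most $2t+\Tr\D X^2$. We conclude with $\rho^q\le(2-q)\,\rho+(q-1)\,\rho^2$ and $X^2\le X^q$.
\end{proof}

For $d=3$ and $\Lambda=3/10$, we have $\delta_1^2=17/3$, so $\delta_1(1+\delta_1)>8$. Also $\delta_l^2\ge\frac{17}6\,\lambda_l$ and $(2l+1)/\sqrt{\lambda_l}\le3/\sqrt2$. Therefore
\[
\zeta\le\Big(\frac6{17}\Big)^{3/2}\frac3{\sqrt2}\,\sum_{l\ge1}\frac1{l\,(l+1)}<\frac12\,.
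\]
This proves the first assertion of (i).

\subsection{All exponents, including the critical one}

Let $y_0:=0$ and $y_l^2:=\sum_{j=1}^ld_j/\delta_j$.

\begin{lemma}\label{L:rumin}
Assume that $(e_l)$ is nondecreasing and that, for all $y\ge0$,
\begin{equation}\label{scalar}
(1+y)^{2q}-1-2\,q\,y\le\sum_{l\ge1}(e_l-e_{l-1})\,(y-y_{l-1})_+^2\,.
\end{equation}
Then \eqref{cross} holds.
\end{lemma}

\begin{proof}
Let $z_l(\omega):=\sum Y_x(\omega)\,\Gamma^{1/2}Y_x\in\mathcal H$, where the sum runs over the $Y_x$ of degree $l$. Put $z=\sum_{l\ge1}z_l$ and $y=|z|$. Then $\rho=|z_0+z|^2$, the vector $z_0$ is constant with $|z_0|^2=\alpha\le1$, and $\int z\,d\sigma=0$.

The Hessian of $|\cdot|^{2q}$ is at most $2q\,(2q-1)\,|\cdot|^{2q-2}$. Taylor's formula therefore gives
\[
\int\rho^q\le\alpha^q+\int\big((1+y)^{2q}-1-2\,q\,y\big)\,d\sigma\,.
\]
By Jensen's inequality, $\alpha^q\le(X^q)_{00}\le\Tr\D X^q$. Since $\Gamma\le\D^{-1}$, we have $\big|\sum_{1\le j<l}z_j\big|\le y_{l-1}$ pointwise. Hence
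\[
\Tr\big((K-\D^2)\,\Gamma\big)=\sum_{l\ge1}(e_l-e_{l-1})\int\Big|\sum_{j\ge l}z_j\Big|^2\ge\int\sum_{l\ge1}(e_l-e_{l-1})\,(y-y_{l-1})_+^2\,d\sigma\,.
\]
Together with \eqref{scalar}, these three inequalities give \eqref{cross}.
\end{proof}

\noindent\emph{End of the proof of} (i). Let $d=3$ and $\Lambda=1/60$. The left-hand side of \eqref{scalar} increases with $q$, so we may take $q=3$. Choose $\delta_l=2\,(2l+1)$ for $l\ge1$. Then $y_l^2=l/2$ and $e_l=44\,\lambda_l-3$.

The function $\phi(t):=(y-\sqrt{t/2})_+^2$ is convex, so it lies below its piecewise linear interpolant at the integers. Thus
\[
\sum_{j\ge0}(j+1)\,\phi(j)\ge\frac{\phi(0)}3+\int_0^\infty(t+1)\,\phi(t)\,dt=\frac{y^2}3+\frac{y^4}3+\frac{2\,y^6}{15}\,.
\]
The right-hand side of \eqref{scalar} equals $88\sum_{j\ge0}(j+1)\,\phi(j)-3\,y^2$. It exceeds the left-hand side by at least
\[
y^2\,\Big(\frac{34}3-20\,y+9\,y^2\Big)+y^4\,\Big(\frac{16}3-6\,y+\frac{161}{15}\,y^2\Big)\,.
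\]
Both quadratic polynomials have negative discriminant, so \eqref{scalar} holds.

\medskip\noindent\emph{Positivity of $\Lambda_\sharp$, and proof of} (ii). Choose $\delta_l^2=\lambda_l/(2\Lambda)$ for $l\ge1$, so that $e_l=1+\lambda_l/(2\Lambda)$. Put $\eta:=q-1=1/(\gamma-1)$. The left-hand side of \eqref{scalar} is at most $q\,(2q-1)\,(1+y)^{2\eta}\,y^2$. For $2\,y_{l-1}\le y\le2\,y_l$, the right-hand side is at least $(1+\lambda_l/(8\Lambda))\,y^2$. Since $y_l\to\infty$, it suffices that
\begin{equation}\label{suff}
q\,(2q-1)\,(1+2\,y_l)^{2\eta}\le1+\frac{\lambda_l}{8\,\Lambda}\qquad\forall\,l\ge1\,.
\end{equation}
If $d=2$, then $y_l^2\le2\sqrt{2\Lambda}\,(1+\log l)$ and $\lambda_l=l^2$. So \eqref{suff} holds for small $\Lambda$.

Let $d\ge3$, and set $n=d-2$, $\ell=\log(2\gamma)>1$ and $b_l=\binom{l+n}n$. Note that $\eta\le2/n$, and that $\eta\,\ell$ is bounded by an absolute constant. Assume $\Lambda\le(d-1)\,\gamma/2$. From $d_j=\frac{2j+n}n\binom{j+n-1}j$ and $(2j+n)/\sqrt{\lambda_j}\le(n+2)/\sqrt{n+1}$, we get $y_l^2\le3\sqrt\gamma\;b_l$. Hence, with an absolute constant $C_1$,
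\[
q\,(2q-1)\,(1+2\,y_l)^{2\eta}\le\big(20\,e^3\sqrt\gamma\,\big)^\eta\,b_l^\eta\le(1+C_1\,\eta\,\ell)\;b_l^\eta\,.
\]
We claim that $b_l^\eta\le1+15\,\eta\,\ell\,\lambda_l/\lambda_1$.
\begin{itemize}
\item If $l\le n$, then $b_l\le\min\{(2\gamma)^l,4^n\}$, so $\eta\log b_l\le\min\{\eta\,\ell\,l,\log16\}$. Use $e^t\le1+6t$ on $[0,\log16]$, and $l\le\lambda_l/\lambda_1$.
\item If $l\ge n$, then $b_l\le x^n$ with $x=e\,(l+n)/n$. Since $\eta\,n/2\le1$, concavity gives $b_l^\eta\le1+\frac12\,\eta\,n\,x^2\le1+2\,e^2\eta\,\lambda_l/\lambda_1$.
\end{itemize}
The left-hand side of \eqref{suff} is therefore at most $1+C_2\,\eta\,\ell\,\lambda_l/\lambda_1$, with an absolute constant $C_2\ge1$. So \eqref{suff} holds when $\Lambda\le(d-1)(\gamma-1)/(8\,C_2\,\ell)$. This proves (ii) and completes the proof of \eqref{upper}.

\subsection{Existence and nonexistence of extremal potentials}

We prove (iii). Inequality \eqref{CLR} with the constant $\K^*$ means that
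\begin{equation}\label{mu}
\K^*\,\mu_N(V)^\gamma\int_\Cy V^\gamma\,dy\ge N\,.
\end{equation}
Sums of $N$ translates of $V_\Lambda$ that move apart show that \eqref{mu} is sharp for each $N$.

Let $\Lambda<\Lambda_\sharp$, and assume that equality holds in \eqref{mu} for some $V$ and $N$. Put $\mu=\mu_N(V)$. Replace $\Delta_\omega$ by $t\,\Delta_\omega$. By \eqref{scaled}, inequality \eqref{mu} remains true for $t_0\le t\le1$, where $t_0:=\Lambda/\Lambda_\sharp<1$. The $N$-th eigenvalue is nondecreasing in $t$, so it equals $\mu$ on the whole interval.

By the min-max principle at $t_0$, the span of the first $N$ eigenfunctions at $t=1$ contains a function $w\ne0$ whose Rayleigh quotient at $t_0$ is at least $\mu$. Its quotient at $t=1$ is at most $\mu$. Hence $\nabla_\omega w=0$, and $w$ is an eigenfunction:
\[
-\,w''+\Lambda\,w=\mu\,V\,w\,.
\]
The zeros of $w$ are isolated, so $V$ depends only on $s$.

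In the channels $l\ge1$ the eigenvalues are strictly increasing in $t$, and only finitely many are at most $\mu$ at $t_0$. We can thus pick $t\in(t_0,1)$ for which $\mu$ is a simple eigenvalue. It is then differentiable along $V+\varepsilon\,\varphi$ for $\varphi\in C_c^\infty(\R)$. Inequality \eqref{mu} holds for these potentials, with positive parts on its left-hand side, and it is an equality at $\varepsilon=0$. This forces $V^{\gamma-1}$ to be proportional to $w^2$.

So $w\in H^1(\R)$ solves $-w''+\Lambda\,w=c\,|w|^{p-2}w$ for some $c>0$, and $\mu V$ is a translate of $V_\Lambda$. The left-hand side of \eqref{mu} is then $1$, that is, $N=1$.\qed

\medskip Corollary~\ref{C:R3} is part (i) with $\Lambda=1/4$ and with $\Lambda=1/4-\mu$. The first constant is obtained from $\K^*(\gamma,1/4)$ by the duplication formula for $\Gamma$.

\section{Concluding remarks and open questions}\label{S:end}

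Theorem~\ref{T:main1} gives $\Lambda_\sharp(2,d)=\FS$ for $d=2,3$. This is the only case in which we determine $\Lambda_\sharp$. The identity \eqref{identity} is polynomial, which is particular to $p=4$. For other exponents it would need matrix weights, which we cannot handle. By \eqref{upper}, $\Lambda_\sharp=\FS$ cannot hold in general: for $d\ge7$ and large $\gamma$ the second bound is the smaller one. We do not know whether $\Lambda_\sharp=\FS$ for all $p$ when $d=2$ or $3$.

The numbers $3/10$ and $1/60$ are not optimal. In particular, our results do not cover $-\Delta$ on $\R^3$ with $3/2\le\gamma<2$.

Extremal potentials behave differently in the two theorems. For the sum \eqref{LT} they exist with any number of eigenvalues. For the $N$-th eigenvalue alone, with $N\ge2$ and $\Lambda<\Lambda_\sharp$, they do not exist, and the optimal constant is approached by solitons moving apart along the cylinder.

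Finally, the weighted logarithmic Hardy inequality of \cite{DE} corresponds to letting $\gamma\to\infty$ with $\Lambda/\gamma$ fixed. Removing the factor $\log(2\gamma)$ from Theorem~\ref{T:main2}~(ii), for fixed $d$, would give a sharp version of that limit for all eigenvalues.

\end{document}
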